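\documentclass[]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textnormal{\bfseries(\alph*)}, leftmargin=*, nosep, widest=a}

\newtheoremstyle{numberfirst}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}%
  {\thmnumber{#2 }\thmname{#1}\thmnote{. #3}}
\newtheoremstyle{numberfirstplain}{3pt}{3pt}{}{}{\bfseries}{.}{.5em}%
  {\thmnumber{#2 }\thmname{#1}\thmnote{. #3}}
\theoremstyle{numberfirst}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{numberfirstplain}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Coef}{Coef}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb R}
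\newcommand{\g}{\bar g}
\newcommand{\bS}{\mathbf S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title[Well-posedness for fractional Sobolev metrics]{A short proof of well-posedness for fractional Sobolev metrics on spaces of immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bauer, Harms, and Michor that the Sobolev metric of any real order $p\ge1$ on a space of immersions has a locally well-posed geodesic equation.
In a chart, the metric is a finite product of fixed operators, operators which are linear in the coefficients of the Laplacian, and inverses of such operators.
Smoothness of the geodesic spray then follows from the product rule.
The argument covers immersions of class $H^r$ for all $r>\dim(M)/2+1$ with $r\ge p$, which enlarges the known range.
\end{abstract}

\maketitle

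\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}

Reparametrization-invariant Sobolev metrics on spaces of immersions are used to compare curves and surfaces in shape analysis \cite{MM07,BHM11}.
On diffeomorphism groups their geodesic equations are Euler--Arnold equations of the kind studied in hydrodynamics.
The usual way to solve them is due to Ebin and Marsden \cite{EM70}: one shows that the geodesic spray is a smooth vector field on a Sobolev completion and applies the Picard--Lindel\"of theorem.
This was carried out for integer orders in \cite{BHM11,Mu17}, and for fractional orders on spaces of diffeomorphisms and curves in \cite{EK14,BEK15,BBK18}.

The general case was settled by Bauer, Harms, and Michor \cite{BHM20}, whose proof is the only one known to us.
Its analytic input is the holomorphic dependence of the functional calculus on the operator \cite{BBHM22}, which rests on the perturbation theory of the bounded $\mathcal H^\infty$ calculus \cite{KKW06}.
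Its geometric input is an explicit form of the geodesic equation, split into normal and tangential parts.
The normal part requires a further perturbation estimate, and the tangential part a cancellation.

\subsection*{Contribution}

We prove the following theorem without either input.

\begin{theorem*}
Let $M$ be a closed manifold and $(N,\g)$ a Riemannian manifold, all of class $C^\alpha$ with $\alpha\in\{\infty,\omega\}$.
Let $p\in[1,\infty)$, and let $r_0>\dim(M)/2+1$ with $r_0\ge p$.
Then the geodesic equation of
\[
G_f(h,k)=\int_M\g\big((1+\Delta^{f^*\g})^ph,k\big)\vol^{f^*\g}
\]
is locally well posed on the space $\Imm^r(M,N)$ of $H^r$ immersions for every $r\in[r_0,\infty]$.
The solutions are $C^\alpha$ functions of time and initial data, and their intervals of existence do not depend on $r$.
\end{theorem*}

The complete statement, which includes the exponential map and scale-invariant metrics, is given in Theorems~\ref{thm:wellposed} and~\ref{thm:satisfies}.
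It contains the result for these metrics in \cite[Theorems~4.4 and~4.6]{BHM20}, where $r_0>\dim(M)/2+2$ and $r_0\ge p+1$.
The proof and its relation to earlier work are as follows.
\begin{itemize}[leftmargin=*]
\item
In a chart, $1+\Delta$ has the form $b^{-1}j^*aj$, where $j$ takes the $1$-jet of a section and the coefficients $c=(a,b)$ depend on the $1$-jet of the immersion.
Apart from invariance, this is the only geometric fact we use.

\item
We read the resolvent formula for fractional powers \cite{Ba60,Ka61} as the inversion of a single operator, which is linear in $c$ (Lemma~\ref{lem:factor}).
The underlying spaces come from the $J$-method of interpolation \cite{BL76}, and the use of an extra variable is in the spirit of \cite{CS07,ST10}.
This turns $G$ into a finite product whose factors are visibly analytic in $c$.

\item
The spray requires the derivative of $G$ in directions of low regularity.
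By the product rule, such a direction enters a single factor and lowers the Sobolev index of all later factors by the same amount (Theorem~\ref{thm:coefficients}).
This replaces \cite[Lemma~3.2]{BHM20}, where a shift along the Sobolev scale is obtained from the functional calculus.
Normal and tangential directions are treated alike.

\item
Independence of $r$ follows from invariance, as in \cite{EM70,Br17}.
Appendix~\ref{sec:appendix} proves a version which allows non-integer gains of regularity.
\end{itemize}
Section~\ref{sec:special} is not needed for the theorem.
It recovers the results of \cite{BHM20} on abstract operator fields and on diffeomorphism groups with $p\ge1/2$.

\section{Sobolev mappings}

\subsection{Setting}
Fix $\alpha\in\{\infty,\omega\}$, a closed manifold $M$ of dimension $m\ge1$, and a Riemannian manifold $(N,\g)$.
These and all auxiliary metrics and connections are of class $C^\alpha$.
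We write $L(\cdot,\cdot)$ for spaces of bounded linear maps, $GL(\cdot,\cdot)$ for isomorphisms, and $L^2(\cdot,\cdot;\cdot)$ for bounded bilinear maps.
For $r=\infty$, smoothness and real analyticity are meant as in \cite{KM97}.

\subsection{Sobolev sections}\label{sec:sobolev}
Let $E\to M$ be a vector bundle with fiber metric and connection $\nabla$.
Let $H^s$, $s\in\R$, be its Sobolev spaces of sections, with norms $\|\cdot\|_s$.
We use the following textbook facts; see \cite{Ta11}, \cite{Se67} for (b), and \cite[Chapter~5]{RS96} for (c).
\begin{enumerate}
\item
The spaces $H^s$ form a complex interpolation scale with compact dense inclusions.
The $H^0$ pairing $\langle\cdot,\cdot\rangle$ identifies $H^{-s}$ with the dual of $H^s$.
\item
For $\Lambda=(1+\nabla^*\nabla)^{1/2}$, the power $\Lambda^s$ is a pseudodifferential operator of order $s$ with scalar principal symbol, and an isomorphism $H^{\sigma+s}\to H^\sigma$ for all $\sigma$.
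\item
For $\rho>m/2$, the $H^\rho$ functions are continuous and form a Banach algebra.
If $F$ is a smooth fiber-preserving map from an open subset $O$ of a vector bundle to another vector bundle, then $u\mapsto F\circ u$ is a smooth map from the $H^\rho$ sections with values in $O$ to $H^\rho$.
\end{enumerate}
If $F$ in (c) is real analytic, then so is $u\mapsto F\circ u$.
Indeed, (c) applies to a fiberwise holomorphic extension of $F$ and gives a smooth map with complex linear derivative.

\begin{lemma}[Products]\label{lem:products}
Let $\rho>m/2$, $d\ge0$, and $s,s-d\in[-\rho,\rho]$.
Then multiplication is bounded as a map $H^{\rho-d}\times H^s\to H^{s-d}$.
\end{lemma}

\begin{proof}
As $H^\rho$ is an algebra, the form $\int xyz$ is bounded on $H^{s_1}\times H^{s_2}\times H^{s_3}$ when $(s_1,s_2,s_3)$ is a permutation of $(\rho,\rho,-\rho)$.
By multilinear interpolation \cite[Theorem~4.4.1]{BL76} it is bounded on the triangle spanned by these three points, which contains $(\rho-d,s,d-s)$.
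\end{proof}

\subsection{Charts}\label{sec:charts}
For $r>m/2$, the manifold $H^r(M,N)$ has the usual charts $u\mapsto\exp^{\g}\circ\,u$.
Here $u$ is a uniformly small $H^r$ section of $E=f_0^*TN$ and $f_0\in C^\alpha(M,N)$.
The charts cover because $C^\alpha$ maps are dense \cite[42.7]{KM97}, and the chart changes are $C^\alpha$ by Section~\ref{sec:sobolev}.
The tangent bundle is $H^r(M,TN)$.
For $r>m/2+1$ the immersions form an open subset $\Imm^r(M,N)$.

For $f\in\Imm^r(M,N)$ we write $g=f^*\g$.
The Bochner Laplacian $\Delta^g$ is the self-adjoint operator associated with the form $\int_M\Tr^g\g(\nabla h,\nabla k)\vol^g$ on $H^1$ vector fields along $f$, relative to the inner product $\int_M\g(h,k)\vol^g$.

\section{Operators with Sobolev coefficients}

Throughout this section $E$ is fixed, $\rho>m/2$, and $r=\rho+1$.

\subsection{Coefficients}
Let $jh=(h,\nabla h)$, which is a section of $J=E\oplus(T^*M\otimes E)$.
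Let $\Coef^s$ be the space of pairs $c=(a,b)$, where $a$ and $b$ are $H^s$ fields of symmetric endomorphisms of $J$ and $E$, respectively.
Let $\Coef^\rho_+\subset\Coef^\rho$ be the open set where both are pointwise positive definite.
Put $S_c=j^*aj$.
By Lemma~\ref{lem:products}, the linear map
\begin{equation}\label{eq:S}
\Coef^{\rho-d}\ni c\mapsto S_c\in L(H^{s+1},H^{s-d-1}),
\qquad d\ge0,\quad s,s-d\in[-\rho,\rho],
\end{equation}
is bounded.

Now let $c\in\Coef^\rho_+$.
Since $b^{-1}$ is of class $H^\rho$, multiplication by $b$ is an automorphism of $H^s$ for $|s|\le\rho$.
The forms $\langle bh,k\rangle$ and $\langle S_ch,k\rangle$ are equivalent inner products on $H^0$ and $H^1$, respectively.
By the spectral theorem there are numbers $\lambda_i>0$ and sections $e_i$, complete in $H^0$ and $H^1$, with
\[
S_ce_i=\lambda_ibe_i,\qquad\langle be_i,e_l\rangle=\delta_{il}.
\]
They diagonalize the self-adjoint operator $A_c=b^{-1}S_c$.
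Our object of study is
\[
G_c=bA_c^p\colon e_i\mapsto\lambda_i^pbe_i.
\]

The first lemma is elliptic regularity for rough coefficients.
Results of this type are known \cite{Mu17,BBHM22,HMT23}, and the use of the Fredholm index goes back to \cite{Mu17}.
Recall that a Riesz basis is the image of an orthonormal basis under an isomorphism.

\begin{lemma}[Eigenfunction expansions]\label{lem:basis}
Let $c\in\Coef^\rho_+$.
\begin{enumerate}
\item $S_c\colon H^{s+1}\to H^{s-1}$ is an isomorphism for $|s|\le\rho$.
\item $(\lambda_i^{-s/2}e_i)_i$ is a Riesz basis of $H^s$ for $s\in[-\rho,r]$, and $(\lambda_i^{-s/2}be_i)_i$ is a Riesz basis of $H^s$ for $s\in[-r,\rho]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $s=0$ this is the Lax--Milgram lemma.
The operator
\[
\Lambda^sS_c\Lambda^{-s}-S_c\colon H^1\to H^{-1}
\]
is compact for smooth coefficients, because it then has order one.
By \eqref{eq:S} and density it is compact for all coefficients in $\Coef^\rho$.
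Hence $S_c\colon H^{s+1}\to H^{s-1}$ is Fredholm of index zero.
For $s\ge0$ it is injective and thus invertible.
The case $s<0$ follows by transposition.

(b) Repeated use of (a) in $e_i=\lambda_iS_c^{-1}be_i$ gives $e_i\in H^r$ and $be_i\in H^\rho$.
Call the two assertions $(\mathrm P_s)$ and $(\mathrm D_s)$.
Passing to the dual basis, applying $b$, and applying $S_c$ gives, respectively,
\begin{align*}
(\mathrm P_s)&\iff(\mathrm D_{-s})&&\text{for }s\in[-\rho,r],\\
(\mathrm P_s)&\iff(\mathrm D_s)&&\text{for }|s|\le\rho,\\
(\mathrm P_s)&\iff(\mathrm D_{s-2})&&\text{for }|s-1|\le\rho.
\end{align*}
So the validity of $(\mathrm P_s)$ is preserved by the reflection $s\mapsto-s$ of $[-\rho,\rho]$ and by the reflection $s\mapsto2-s$ of $[1-\rho,1+\rho]$.
Finitely many such reflections move any $s\in[-\rho,r]$ into $[0,1]$.
There $(\mathrm P_s)$ holds by interpolation between $s=0$ and $s=1$.
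The first equivalence then gives $(\mathrm D_s)$.
\end{proof}

We next assemble the operators $tb+S_c$, $t>0$, into one operator.
Fix $\theta\in(0,1)$ and the measure $d\mu=t^{\theta-1}dt$ on $(0,\infty)$.
By scaling,
\begin{equation}\label{eq:kappa}
\int\frac{d\mu}{t+\lambda}=\kappa\lambda^{\theta-1}\quad\text{for }\lambda>0,
\qquad\text{where }\kappa=\int\frac{d\mu}{t+1}<\infty.
\end{equation}
Let $\cX^s$ be the Hilbert space of measurable functions $U\colon(0,\infty)\to H^{s+1}$ with
\[
\|U\|_{\cX^s}^2=\int\big(t\|U(t)\|_s^2+\|U(t)\|_{s+1}^2\big)\,d\mu<\infty,
\]
and let $\cY^s$ be the dual of $\cX^{-s}$.
Define
\[
IU=\int U(t)\,d\mu,
\qquad
\langle\bS_cU,V\rangle=\int\big\langle(tb+S_c)U(t),V(t)\big\rangle\,d\mu.
\]
The first integral converges absolutely in $H^s$ by Cauchy--Schwarz, as $\kappa<\infty$.
By Lemma~\ref{lem:products} and Cauchy--Schwarz, the linear map
\begin{equation}\label{eq:bS}
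\Coef^{\rho-d}\ni c\mapsto\bS_c\in L(\cX^s,\cY^{s-d}),
\qquad d\ge0,\quad s,s-d\in[-\rho,\rho],
\end{equation}
is bounded.
The spaces $\cX^s$, $\cY^s$ and the map $I$ do not depend on $c$.

\begin{lemma}[Factorization of fractional powers]\label{lem:factor}
Let $c\in\Coef^\rho_+$ and $|s|\le\rho$.
Then $\bS_c\colon\cX^s\to\cY^s$ is an isomorphism, the maps $I\colon\cX^s\to H^{s+1-\theta}$ and $I^*\colon H^{s-1+\theta}\to\cY^s$ are bounded, and on the span of the $e_i$ one has
\[
A_c^\theta=\kappa^{-1}I\bS_c^{-1}I^*S_c.
\]
\end{lemma}

\begin{proof}
Expand $U(t)=\sum_iU_i(t)e_i$, and likewise $V\in\cX^{-s}$.
By Lemma~\ref{lem:basis}(b),
\[
\|U\|_{\cX^s}^2\asymp\sum_i\lambda_i^s\int(t+\lambda_i)U_i^2\,d\mu,
\qquad
\langle\bS_cU,V\rangle=\sum_i\int(t+\lambda_i)U_iV_i\,d\mu.
\]
Thus $\cX^s$ and $\cX^{-s}$ are weighted $L^2$ spaces which $\bS_c$ puts in duality, so $\bS_c$ is an isomorphism.
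By Cauchy--Schwarz and \eqref{eq:kappa},
\[
\|IU\|_{s+1-\theta}^2
\asymp\sum_i\lambda_i^{s+1-\theta}\Big(\int U_i\,d\mu\Big)^2
\le\kappa\sum_i\lambda_i^s\int(t+\lambda_i)U_i^2\,d\mu.
\]
So $I$ is bounded, and $I^*$ is the transpose of $I$ on $\cX^{-s}$.
Finally, the equation $\bS_cU=I^*S_ce_i$ is solved by $U(t)=\lambda_i(t+\lambda_i)^{-1}e_i$, and $IU=\kappa\lambda_i^\theta e_i$ by \eqref{eq:kappa}.
\end{proof}

\begin{theorem}[Dependence on the coefficients]\label{thm:coefficients}
\leavevmode
\begin{enumerate}
\item For $p\in[1/2,r]$, the map $\Coef^\rho_+\ni c\mapsto G_c\in GL(H^r,H^{r-2p})$ is real analytic.
\item For $p\in[1,r]$, its derivative extends to a real analytic map
\[
\Coef^\rho_+\ni c\mapsto DG_c\in L\big(\Coef^{2p-r-1},L(H^r,H^{-r})\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:basis}(b), $G_c$ takes a Riesz basis of $H^r$ to one of $H^{r-2p}$, so it is an isomorphism.

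We say that $S_c\colon H^{s+1}\to H^{s-1}$ and $\bS_c^{-1}\colon\cY^s\to\cX^s$ act at \emph{level} $s$.
At each level in $[-\rho,\rho]$ both are real analytic in $c$, by \eqref{eq:S}, \eqref{eq:bS}, and the analyticity of inversion.
The operators at higher levels are restrictions of those at lower levels.

For $p>1$ write $p=1+n\theta$ with an integer $n\ge1$ and $\theta\in(0,1)$.
For $p=1$ take $n=0$.
Then $G_c=S_c(A_c^\theta)^n$, and Lemma~\ref{lem:factor} gives
\begin{equation}\label{eq:product}
G_c=\kappa^{-n}S_c\big(I\bS_c^{-1}I^*S_c\big)^n.
\end{equation}
Each bracket is a chain
\[
H^{s+1}\xrightarrow{\ S_c\ }H^{s-1}\xrightarrow{\ I^*\ }\cY^{s-\theta}
\xrightarrow{\ \bS_c^{-1}\ }\cX^{s-\theta}\xrightarrow{\ I\ }H^{s-2\theta+1}.
\]
Starting from $H^r$, the $2n+1$ factors which depend on $c$ therefore act at the levels
\[
\rho,\quad\rho-\theta,\quad\dots,\quad\rho-2n\theta=d-\rho,
\qquad\text{where }d=2(r-p)\ge0.
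\]
All of these lie in $[-\rho,\rho]$, so the product is real analytic.

For $p\in[1/2,1)$ take $\theta=p$ and use $G_c=\kappa^{-1}bI\bS_c^{-1}I^*S_c$.
The levels are $\rho$ and $\rho-p$, and $b$ acts on $H^{r-2p}$.
These three indices lie in $[-\rho,\rho]$ because $\rho>1/2$.

(b) Differentiate \eqref{eq:product} in a direction $\dot c$.
The result has $2n+1$ terms.
In each of them, one factor $S_c$ is replaced by $S_{\dot c}$, or one factor $\bS_c^{-1}$ by $-\bS_c^{-1}\bS_{\dot c}\bS_c^{-1}$.
Now let $\dot c$ belong only to $\Coef^{\rho-d}=\Coef^{2p-r-1}$.
The factors applied before $S_{\dot c}$ or $\bS_{\dot c}$ keep their levels.
By \eqref{eq:S} and \eqref{eq:bS}, the factor containing $\dot c$ lowers the level by $d$, and we use all later factors at their original levels minus $d$.
This is allowed, since the original levels lie in $[d-\rho,\rho]$.
The chain now ends at level $-\rho$, that is, in $H^{-r}$.
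Each term is bounded linear in $\dot c$, and its remaining factors are real analytic in $c$.
\end{proof}

\section{Weak Riemannian metrics on spaces of immersions}

\subsection{Conditions on the metric}\label{sec:conditions}
Let $r_0>m/2+1$ and $p\in(0,r_0]$.
Let $G$ be a weak Riemannian metric on $\Imm^{r_0}(M,N)$ which is invariant under the group $\Diff(M)$ of smooth diffeomorphisms.
We assume the following for each $r\in[r_0,\infty)$ and each chart $\mathcal U\subset H^r$ of $\Imm^r(M,N)$ as in Section~\ref{sec:charts}.
\begin{enumerate}
\item The metric at $u$ is $\langle G_uh,k\rangle$ for a $C^\alpha$ map $\mathcal U\ni u\mapsto G_u\in GL(H^r,H^{r-2p})$.
\item There is a $C^\alpha$ map $Q\colon\mathcal U\to L^2(H^r,H^r;H^{r-2p})$ such that
\[
\big\langle(DG_uw)h,k\big\rangle=\big\langle Q_u(h,k),w\big\rangle
\qquad\text{for all }h,k,w\in H^r.
\]
\end{enumerate}
The map $Q$ is a metric gradient in the sense of \cite{MM07}.
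A geodesic is a $C^2$ curve which is critical for the energy $\frac12\int G_f(f_t,f_t)\,dt$ under variations with fixed endpoints.

\begin{theorem}[Local well-posedness]\label{thm:wellposed}
Under the conditions of Section~\ref{sec:conditions}, the following holds for every $r\in[r_0,\infty]$.
\begin{enumerate}
\item
Each $h\in T\Imm^r(M,N)$ is the initial velocity of a unique maximal geodesic in $\Imm^r(M,N)$.
The geodesic flow is $C^\alpha$ on an open neighborhood of $\{0\}\times T\Imm^r(M,N)$.
\item
The exponential map of $G$ is $C^\alpha$ near the zero section.
With $\pi$ the foot point projection, $\Phi=(\pi,\exp)$ is a $C^\alpha$ diffeomorphism from a neighborhood of the zero section onto a neighborhood of the diagonal in $\Imm^r(M,N)^2$.
\item
The neighborhoods in \textup{(a)} and \textup{(b)} can be taken to consist of the $H^r$ elements of the corresponding neighborhoods for $r_0$.
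In particular, the maximal interval of existence does not depend on $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let first $r<\infty$.
In a chart, the Euler--Lagrange equation of the energy is $\partial_t(G_uu_t)=\frac12Q_u(u_t,u_t)$, or equivalently
\begin{equation}\label{eq:geodesic}
u_{tt}=G_u^{-1}\Big(\tfrac12Q_u(u_t,u_t)-(DG_uu_t)u_t\Big).
\end{equation}
The right-hand side is a $C^\alpha$ map $\mathcal U\times H^r\to H^r$ and is quadratic in $u_t$.
Being critical does not depend on the chart, so \eqref{eq:geodesic} defines a $C^\alpha$ spray on $\Imm^r(M,N)$, which is the restriction of the spray for $r_0$.
Now (a) is the Picard--Lindel\"of theorem.
Part (b) follows from the inverse function theorem, as for any spray on a metrizable Hilbert manifold \cite[Chapter~IV]{La99}.

For (c), let $\exp$ and $\Phi\colon W\to W'$ be the maps from (b) for $r_0$, with $\exp$ on its maximal domain.
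As $\Diff(M)$ acts by isometries, $\exp$ is equivariant.
As $W$ is open, $\Phi^{-1}$ is locally equivariant in the sense of Appendix~\ref{sec:appendix}.
By Lemma~\ref{lem:noloss}, both $\exp$ and $\Phi^{-1}$ restrict to smooth maps between the $H^r$ spaces.
So for $h\in T\Imm^r(M,N)$, the maximal $H^{r_0}$ geodesic $t\mapsto\exp(th)$ is a smooth curve in $\Imm^r(M,N)$ and solves \eqref{eq:geodesic} there.
Moreover, $\Phi$ is a $C^\alpha$ bijection between the $H^r$ parts of $W$ and $W'$ with smooth inverse, and hence a $C^\alpha$ diffeomorphism.

The case $r=\infty$ follows because, in each chart, $C^\infty$ is the projective limit of the spaces $H^r$.
\end{proof}

\begin{theorem}[Fractional Sobolev metrics]\label{thm:satisfies}
Let $p\ge1$ and $r_0>m/2+1$ with $r_0\ge p$.
Let $\xi,\eta$ be positive $C^\alpha$ functions on $(0,\infty)$, and write $\Vol=\int_M\vol^g$.
Then
\[
G_f(h,k)=\int_M\g(P_fh,k)\vol^g,
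\qquad
P_f=\big(\xi(\Vol)+\eta(\Vol)\Delta^g\big)^p,
\]
satisfies the conditions of Section~\ref{sec:conditions}.
In particular, Theorem~\ref{thm:wellposed} holds for $P_f=(1+\Delta^g)^p$ and for $P_f=(\Vol^{-1-2/m}+\Vol^{-1}\Delta^g)^p$.
\end{theorem}

\begin{proof}
For $\varphi\in\Diff(M)$, the map $h\mapsto h\circ\varphi$ takes the two forms which define the Laplacian at $f$ to those at $f\circ\varphi$.
It therefore intertwines $P_f$ and $P_{f\circ\varphi}$, and $G$ is invariant.

Fix $r\ge r_0$, put $\rho=r-1$, and use a chart $f=\exp^{\g}\circ\,u$.
A section $h$ of $E$ represents the vector field $\tilde h=\partial_\tau|_0\exp^{\g}\circ(u+\tau h)$ along $f$.
Define $c(u)=(a,b)$ by equating the integrands in
\begin{align*}
\langle bh,k\rangle&=\int_M\g(\tilde h,\tilde k)\vol^g,\\
\langle a\,jh,jk\rangle&=\int_M\Big(\xi(\Vol)\,\g(\tilde h,\tilde k)+\eta(\Vol)\Tr^g\g(\nabla\tilde h,\nabla\tilde k)\Big)\vol^g.
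\end{align*}
Then $A_{c(u)}$ represents $\xi(\Vol)+\eta(\Vol)\Delta^g$, and $G_{c(u)}$ represents the metric.

In local coordinates, with $\bar\Gamma$ the Christoffel symbols of $\g$,
\[
g_{il}=\g_f(\partial_if,\partial_lf),
\qquad
\nabla_i\tilde h=\partial_i\tilde h+\bar\Gamma_f(\partial_if,\tilde h).
\]
So only first derivatives of $u$ occur, and $jh\mapsto(\tilde h,\nabla\tilde h)$ is a pointwise isomorphism.
Hence $a$ and $b$ are positive definite, and
\[
c(u)=F(ju,\Vol),\qquad\Vol=\int_Mv(ju),
\]
for fiber-preserving $C^\alpha$ maps $F$ and $v$.
By Section~\ref{sec:sobolev}, the map $c\colon\mathcal U\to\Coef^\rho_+$ is $C^\alpha$.
Theorem~\ref{thm:coefficients}(a) now gives condition (a).

The derivative of $c$ is
\[
Dc(u)w=\partial_1F(ju,\Vol)\,jw+\partial_2F(ju,\Vol)\int_Mv'(ju)\,jw.
\]
The coefficients $\partial_1F$, $\partial_2F$, and $v'$ in this formula are $C^\alpha$ functions of $u$ with values in $H^\rho$.
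The assumption $1\le p\le r$ says precisely that $|2p-r-1|\le\rho$.
So by Lemma~\ref{lem:products} with $d=0$, $Dc$ extends to a $C^\alpha$ map $\mathcal U\to L(H^{2p-r},\Coef^{2p-r-1})$.
By Theorem~\ref{thm:coefficients}(b) and the chain rule, $u\mapsto DG_u$ extends to a $C^\alpha$ map
\[
\mathcal U\to L\big(H^{2p-r},L(H^r,H^{-r})\big)\cong L^2(H^r,H^r;H^{r-2p}).
\]
This is condition (b).
\end{proof}

\begin{remark}
Some analyticity statements in \cite{BHM20} are worded for merely smooth $\g$.
In the theorem above, real analytic dependence does require real analytic $\g$.
To see this, let $M=S^1$ and $N=S^1\times\R$ with $\g=dx^2+e^{2\sigma(y)}dy^2$, and let $P_f=(1+\Delta^g)^p$.
The immersions $x\mapsto(x,y)$, $y\in\R$, form a component of the fixed point set of the isometric action of $O(2)$ by conjugation, so they are totally geodesic.
On them $G=2\pi e^{2\sigma(y)}dy^2$.
These geodesics are real analytic in time only where $\sigma$ is real analytic.
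\end{remark}

\section{Special cases}\label{sec:special}

Manifold-valued curves ($M=S^1$) and flat ambient spaces ($N=\R^n$) are covered directly by Theorem~\ref{thm:satisfies}.
We now show that the abstract operator fields of \cite[Section~4.1]{BHM20} also satisfy our conditions.
Only here do we split a variation into normal and tangential parts, $w=w^\bot+Tf.w^\top$, and formula \eqref{eq:gradient} below is the one from \cite{BHM11,BHM20}.
We write $\nabla$ also for the covariant derivative on $\Imm(M,N)$ which is induced pointwise by $\g$.

\begin{corollary}[Operator fields]\label{cor:fields}
Let $P$ be a $\Diff(M)$-equivariant field of operators which are symmetric and nonnegative for $\int_M\g(h,k)\vol^g$.
Assume that $P$ is given in each chart by a $C^\alpha$ map $\mathcal U\to GL(H^r,H^{r-2p})$, for all $r\in[r_0,\infty)$.
Then Theorem~\ref{thm:wellposed} holds for $G_f(h,k)=\int_M\g(P_fh,k)\vol^g$ in each of the following cases.
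\begin{enumerate}
\item $\dim(N)=m$, $p\ge1/2$, $r_0>m/2+1$, and $r_0\ge p+1/2$.
\item $p\ge1$, $r_0>m/2+2$, $r_0\ge p+1$, and for all $r\in[r_0,\infty)$ there is a $C^\alpha$ field $\Adj(\nabla P)^\bot$ of bounded bilinear maps $H^r\times H^r\to H^{r-2p}$ such that, for smooth $f,w,h,k$,
\[
\int_M\g\big((\nabla_{w^\bot}P)h,k\big)\vol^g=\int_M\g\big(w,\Adj(\nabla P)^\bot(h,k)\big)\vol^g.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In a chart, $G_u=bP_u$ with $b$ as in the proof of Theorem~\ref{thm:satisfies}.
As $|r-2p|\le r-1$, this gives condition~\ref{sec:conditions}(a).

Let $f,w,h$ be smooth.
Invariance under the flow of a vector field $X$ gives $(\nabla_{Tf.X}G)(h,h)=-2G_f(\nabla_Xh,h)$.
The variation of $\vol^g$ in the direction $w^\bot$ is $-\g(w,\Tr^g\nabla Tf)\vol^g$.
Adding the two contributions, we get $(\nabla_wG)(h,h)=\int_M\g(w,Z_f(h))\vol^g$ with
\begin{equation}\label{eq:gradient}
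Z_f(h)=-2\,Tf.\g(P_fh,\nabla h)^\sharp+\Adj(\nabla P)^\bot(h,h)-\g(P_fh,h)\Tr^g\nabla Tf.
\end{equation}
In case (a) the last two terms are absent.
By Lemma~\ref{lem:products}, $H^{r-2p}$ is a module over $H^{r-1}$, and in case (b) also over $H^{r-2}$.
So $Z$ is a $C^\alpha$ field of quadratic maps $H^r\to H^{r-2p}$.
In a chart,
\[
\big\langle(DG_uw)h,h\big\rangle=\big\langle bZ_u(h),w\big\rangle+2\big\langle G_uh,\Gamma_u(w,h)\big\rangle.
\]
Here the Christoffel symbol $\Gamma_u$ of $\nabla$ is pointwise bilinear, with $H^r$ coefficients which are $C^\alpha$ in $u$.
Polarization and density give condition~\ref{sec:conditions}(b).
\end{proof}

The lower bounds on $r_0$ in Corollary~\ref{cor:fields} are those under which Lemma~\ref{lem:products} handles the products in \eqref{eq:gradient}.
The term-by-term argument of \cite[Theorem~4.4]{BHM20} needs them for the same products, although only $r_0>m/2+1$ is stated there.
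We make no claim for abstract $P$ outside this range.

\begin{corollary}[Diffeomorphisms]
Let $N=M$ and $P_f=(1+\Delta^g)^p$ with $p\ge1/2$.
Then Theorem~\ref{thm:wellposed} holds on the groups $\Diff^r(M)$ of $H^r$ diffeomorphisms whenever $r_0>m/2+1$ and $r_0\ge p$.
\end{corollary}

\begin{proof}
These groups are open in $\Imm^r(M,M)$, so for $p\ge1$ this is Theorem~\ref{thm:satisfies}.
For $p\in[1/2,1)$, the operator $P_u=b^{-1}G_{c(u)}$ is $C^\alpha$ in $u$ by Theorem~\ref{thm:coefficients}(a).
Since $r_0>3/2>p+1/2$, Corollary~\ref{cor:fields}(a) applies.
\end{proof}

\appendix

\section{A no-loss no-gain lemma for real exponents}\label{sec:appendix}

Let $N_1,N_2$ be manifolds, $s>m/2$, and $W\subset H^s(M,N_1)$ open.
We call $F\colon W\to H^s(M,N_2)$ \emph{locally equivariant} if, for the flow $\varphi_\tau$ of each smooth vector field on $M$, one has $F(h\circ\varphi_\tau)=F(h)\circ\varphi_\tau$ for all $(h,\tau)$ in a neighborhood of $W\times\{0\}$.
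Recall that $(h,\tau)\mapsto h\circ\varphi_\tau$ is continuous on $H^s\times\R$.
For integer $r-s$ the next lemma is due to Bruveris \cite{Br17}, building on \cite{EM70}.
We replace the derivatives in that argument by differences.

\begin{lemma}\label{lem:noloss}
If $F$ is smooth and locally equivariant, then for every real $r\ge s$ it restricts to a smooth map $W\cap H^r(M,N_1)\to H^r(M,N_2)$.
\end{lemma}

\begin{proof}
Embed $N_1$ and $N_2$ in Euclidean spaces and precompose $F$ with the retraction of a tubular neighborhood of $N_1$.
This reduces the claim to Euclidean $N_1,N_2$.
By iteration we may assume $r=s+\theta$ with $\theta\in(0,1)$.

Take a finite atlas of $M$ and a subordinate partition of unity.
Cut off the coordinate vector fields away from the supports of the partition functions.
Let $\varphi^1_\tau,\dots,\varphi^\ell_\tau$ be the flows of the resulting fields, and put $\delta^i_\tau h=h\circ\varphi^i_\tau-h$.
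For each small $\varepsilon>0$ and all $h\in H^s$ we have
\begin{equation}\label{eq:differences}
\|h\|_{s+\theta}^2\asymp\|h\|_s^2+\sum_i\int_0^\varepsilon\|\delta^i_\tau h\|_s^2\,\tau^{-1-2\theta}d\tau,
\end{equation}
where both sides may be infinite.
This is the usual description of fractional regularity by differences, and it is verified as follows.
The bounds $\|\delta^i_\tau h\|_s\lesssim\|h\|_s$ and $\|\delta^i_\tau h\|_s\lesssim\tau\|h\|_{s+1}$ give $\|\delta^i_\tau h\|_s\lesssim\|\min(1,\tau\Lambda)h\|_s$, and integration in $\tau$ bounds the right-hand side by the left.
Conversely, a partition function $\chi$ satisfies $\|\delta^i_\tau(\chi h)\|_s\lesssim\|\delta^i_\tau h\|_s+\tau\|h\|_s$.
In the chart of $\chi$ the relevant flows are translations, so Plancherel's theorem bounds $\|\chi h\|_{s+\theta}^2$ by the right-hand side.

By \eqref{eq:differences}, the map $h\mapsto(h,\delta^1h,\dots,\delta^\ell h)$ embeds $H^r$ as a closed subspace of $H^s\times\mathcal Z^\ell$, where $\mathcal Z=L^2((0,\varepsilon),\tau^{-1-2\theta}d\tau;H^s)$.
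For $h$ near a given point of $W$ and $\varepsilon$ small, local equivariance gives
\[
\delta^i_\tau F(h)=F(h+\delta^i_\tau h)-F(h)=B^i_\tau(h)\,\delta^i_\tau h,
\qquad
B^i_\tau(h)=\int_0^1DF(h+\sigma\delta^i_\tau h)\,d\sigma.
\]
The map $h\mapsto\big((\sigma,\tau)\mapsto h+\sigma\delta^i_\tau h\big)$ is bounded linear from $H^s$ to the space $C([0,1]\times[0,\varepsilon],H^s)$, and composition with $DF$ is smooth on this space.
So $B^i$ is smooth with values in $C([0,\varepsilon],L(H^s,H^s))$.
Hence $h\mapsto\delta^iF(h)$ is smooth from $H^r$ to $\mathcal Z$.
By \eqref{eq:differences}, $F$ takes values in $H^r$ and is smooth as such a map.
\end{proof}

\end{document}
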